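\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cd}{\mathrm{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Optimal Approximation of Bound States]{Optimal Approximation of Many-Electron Bound States Using Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

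\begin{abstract}
Gaussians are the standard tool for computing the bound states of atoms and molecules. Root-exponential convergence is known for hydrogen-like functions, and Scholz and Yserentant obtained high algebraic rates for many electrons. The best rate that a basis set can deliver for many electrons has not been known. We determine it here. For $N$ electrons and arbitrary fixed nuclei, we construct explicit $n$-dimensional spaces of correlated Gauss--Hermite functions that approximate every bound state in $H^1$ with error $\mathcal{O}(\exp(-cn^{1/(3N)}))$. Sums of $n$ pure Gaussians achieve the same rate. The estimate is uniform under small analytic external potentials, and no linear spaces do better on the resulting set of states: its Kolmogorov widths lie between $\exp(-Cn^{1/(3N)})$ and $\exp(-cn^{1/(3N)})$. In particular, the Coulomb singularities have no effect on the exponent. The construction adapts the cost distribution of Hangelbroek and Ron. The resource that we distribute is angular momentum, of which a well isolated cluster of particles turns out to need very little.
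\end{abstract}
\maketitle

\section{Introduction}
\subsection{Gaussian Approximation of Wave Functions}
This article concerns the eigenfunctions of the electronic Hamiltonian
\[
H=-\Delta+V,\qquad V(x)=-\sum_{i=1}^N\sum_{a=1}^M\frac{Z_a}{|x_i-R_a|}+\sum_{i<i'}\frac{Z_0}{|x_i-x_{i'}|},
\]
which describes $N$ electrons at $x=(x_1,\dots,x_N)\in\R^{3N}$ and $M$ nuclei at distinct fixed points $R_a\in\R^3$. We approximate them from
\[
\G_n:=\Bigl\{\sum_{j=1}^n c_j\exp\bigl(-(x-s_j)^T(A_j\otimes I_3)(x-s_j)\bigr):\ c_j\in\R,\ s_j\in\R^{3N},\ A_j>0\Bigr\},
\]
where the $A_j$ are positive definite $N\times N$ matrices, and from linear spaces spanned by products of such Gaussians with polynomials. These are the \emph{explicitly correlated Gaussians} of Boys and Singer \cite{Boys,Singer}. They underlie many of the most accurate computations on small atoms and molecules \cite{Mitroy}.

Two questions are basic: how fast do such expansions converge, and could some other basis set converge faster? A natural benchmark is the error $\exp(-cn^{1/(3N)})$ that polynomials achieve for a function analytic near a cube in $\R^{3N}$. One would expect a wave function to fall short of it. The domain is unbounded, the function has a cusp wherever two particles meet, and many such collisions may occur at once, nested at unrelated scales.

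We show that the benchmark is nevertheless attained. We construct spaces $\V_L$, depending only on $N$ and on the positions of the nuclei, such that every eigenfunction $\psi$ for a discrete eigenvalue satisfies
\[
\dim\V_L\le CL^{3N},\qquad \dist_{H^1}(\psi,\V_L)\le Ce^{-cL},\qquad \dist_{H^1}(\psi,\G_n)\le Ce^{-cn^{1/(3N)}}.
\]
The Pauli principle may be imposed. We then show that the exponent is the right one. A basis set ought to remain effective when the molecule is placed in a weak analytic potential $\sum_iW(x_i)$, and ours does. Although $W$ is a function of only three variables, every $n$-dimensional space misses one of the perturbed states by at least $\exp(-Cn^{1/(3N)})$.

Rigorous rates for Gaussian bases are scarce; see the discussion in \cite{CDKV}. Kutzelnigg \cite{Kutz} and Braess \cite{Braess} obtained the rate $\exp(-c\sqrt n)$ for the hydrogen ground state, and extensions to other one-center functions appear in \cite{BCS,Shaw}. For many electrons the closest work is that of Scholz and Yserentant \cite{SY}. They show that Gauss--Hermite functions reach any algebraic order, up to a very small residual error caused by replacing the equation with a nearby one. Mixed regularity yields a fixed algebraic order, which has the merit of being independent of $N$ \cite{Ys,GH}. Weighted analytic estimates, the usual route to exponential rates, are available for Hartree--Fock orbitals, whose singularities are isolated points \cite{MM}. For the wave function itself, the analytic structure at two-particle collisions is described in \cite{FHHS}, and derivative bounds near the collision set are given in \cite{FS,HS}.

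Our results have limits. The constants depend on the molecule and on the eigenvalue, and we do not track their growth with $N$. The lower bound concerns linear spaces and a set of states. We prove none for nonlinear approximation of a single state, which, as hydrogen shows, may be faster. Finally, our approximants from $\G_n$ have nearly coalescing parameters, and we make no claim about their conditioning.

\subsection{The Methodology}
The plan is that of Hangelbroek and Ron \cite{HR}, who build on DeVore and Ron \cite{DR}. They expand the target function into affine copies of a few model functions, and approximate each copy very rapidly by Gaussians whose tension is tied to its scale and to its budget. A \emph{cost distribution} assigns unequal budgets to the copies, so that the total remains under control.

Here the wavelet expansion is replaced by an expansion over the ways in which the particles can cluster. Each term carries $N$ dyadic scales. To reach the accuracy $e^{-L}$ we need about $L^N$ terms, and each of them, after an affine change of variables, can be resolved by $L^{3N}$ Gaussians. Equal budgets would therefore cost $L^{4N}$.

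The saving comes from the gaps between consecutive scales. If a cluster is $2^\gamma$ times smaller than its distance to the other particles, we show that the wave function remains analytic when the cluster is rotated through a \emph{complex} angle of size proportional to $\gamma$. Angular momenta beyond $L/\gamma$ can then be discarded. This reduces the cost of the term by the factor $\gamma^{-2}$ for each of its $N$ gaps. Since $\sum\gamma^{-2}$ converges, all the terms together cost no more than a constant times a single one.

Several ingredients are borrowed. We obtain analyticity by deforming all the electrons with a single map of $\R^3$, which is Hunziker's method \cite{Hu}; see \cite{JN} for its use in regularity theory. Our maps are complex versions of the logarithmic spiral, familiar from the study of bi-Lipschitz maps \cite{John}. The expansion resembles Hepp's sectors \cite{Hepp}, and its cutoffs are those of Ehrenpreis \cite[\S1.4]{Hor}. Geometric scales with variable degrees are the hallmark of $hp$ methods \cite{GB}. Gaussians in relative coordinates, with geometric ranges and coupled angular momenta, are used in few-body computations \cite{HKK}.

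\subsection{Organization}
Section 2 treats a single compactly supported function, and counts the Gaussians that are needed when angular momenta are restricted. Section 3 introduces the cluster expansion and the cost distribution; its main result is Theorem \ref{upper}. Section 4 proves the lower bound, and the order of the widths is stated in Theorem \ref{widths}.

\subsection{Notation and Background}
We put $D:=3N$ and write $\|\cdot\|_2$ for the $L_2$ norm. The constants $Z_0,\dots,Z_M$ are arbitrary real numbers. After a translation and a dilation we may thus assume that $R_1=0$ and $|R_a|\le1/4$. Let $\rho_0$ be the minimum of $1/4$ and the distances between the nuclei.

A \emph{particle} $p$ is an electron or a nucleus, and $x_p$ is its position. We denote by $\rho(x)$ the minimum of $1$ and the distances from an electron to another particle. Hardy's inequality gives $\|u/\rho\|_2\le C\|u\|_{H^1}$.

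For $\zeta\in\C^3$ we write $[\zeta]^2:=\zeta_1^2+\zeta_2^2+\zeta_3^2$, while $|\zeta|$ is the Hermitian length. We set $\eta(\zeta):=\zeta/(1+[\zeta]^2)$. An \emph{external potential} is a function $W=h\circ\eta$ on $\R^3$, where $h$ is bounded and holomorphic on $\{|\zeta|<6\}$ and real at real points. (Any larger radius would serve as well.) We put $\|W\|_*:=\sup|h|$ and $H_W:=H+\sum_iW(x_i)$.

Throughout, $\A$ is an orthogonal projection in $L_2(\R^D)$ that is a real linear combination of permutations of the electrons. Examples are the identity and the antisymmetrizer over electrons of equal spin. We fix an isolated eigenvalue $E_0$, of finite multiplicity $m_0$, of $H$ on $\A L_2$.

\begin{definition}
The set $\K_\eps$ consists of the real $\psi\in\A H^1$ with $\|\psi\|_2=1$ such that $H_W\psi=E\psi$ for some $W$ and $E$ with $\|W\|_*\le\eps$ and $|E-E_0|\le N\eps$.
\end{definition}

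This set contains the normalized real eigenfunctions of $H$ for $E_0$. By elliptic regularity, its elements are real analytic where $\rho>0$. The letters $c,C$ denote positive constants, not always the same, that may depend on $H$, $\A$ and $E_0$.

\section{Gaussian approximation of compactly supported functions}
\subsection{Approximation using all angular momenta}
In this section the variable is $w=(w_1,\dots,w_N)\in\R^D$. Given an integer $L\ge700D$, we choose the tension and the Gaussian
\[
\lambda:=\frac{L}{700D},\qquad \phi(w):=\exp(-\lambda|w|^2/2).
\]
Let $P_L$ be the orthogonal projection of $L_2$ onto the products of $\phi$ with polynomials of degree at most $L$.

\begin{proposition}\label{hermite}
Let $F$ be smooth and supported in $\{w:\max_k|w_k|\le3/2\}$. Suppose that $1\le m\le\lambda$ is an integer and that $|\partial^\alpha F|\le A\lambda^{|\alpha|}$ for $|\alpha|\le m$. Then
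\[
\|F-P_LF\|_{H^1}\le CALe^{-m}.
\]
\end{proposition}
\begin{proof}
Write $F=\sum_{\mu\ge0}F_\mu$, where $F_\mu$ belongs to the eigenspace of $-\Delta+\lambda^2|w|^2$ for the eigenvalue $\lambda(2\mu+D)$. Then $P_LF=\sum_{\mu\le L}F_\mu$, and for every set $I$ of indices,
\begin{equation}\label{osc}
\Bigl\|\sum_{\mu\in I}F_\mu\Bigr\|_{H^1}^2\le\sum_{\mu\in I}\bigl(1+\lambda(2\mu+D)\bigr)\|F_\mu\|_2^2.
\end{equation}
The lowering operators $a_iF:=(2\lambda)^{-1/2}\phi\,\partial_i(F/\phi)$ satisfy
\begin{equation}\label{lowering}
\sum_{i_1,\dots,i_m=1}^D\|a_{i_1}\cdots a_{i_m}F\|_2^2=\sum_\mu\mu(\mu-1)\cdots(\mu-m+1)\|F_\mu\|_2^2.
\end{equation}
Let $w\in\supp F$ and $|\beta|\le m$. On the polydisc $|\zeta_i|\le\beta_i/\lambda$, the function $\phi(w)/\phi(w+\zeta)$ is bounded by $e^{2|\beta|}$. Cauchy's estimate gives $\phi\,|\partial^\beta(1/\phi)|\le(e^2\lambda)^{|\beta|}$ at $w$. By Leibniz's rule, $|\phi\,\partial^\alpha(F/\phi)|\le A(9\lambda)^m$ for $|\alpha|=m$. Hence \eqref{lowering} is at most $3^DA^2(81D\lambda/2)^m$.

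For $\mu>L$, the coefficient in \eqref{lowering} is at least $\mu(L/2)^{m-1}$. Therefore
\[
\sum_{\mu>L}\mu\|F_\mu\|_2^2\le CA^2L\,(81/700)^m\le CA^2Le^{-2m},
\]
and \eqref{osc} completes the proof.
\end{proof}

\subsection{Approximation using few angular momenta}
Fix an integer $0\le\kappa\le N$, and define the \emph{blocks}
\[
B_k:=\{1,\dots,k\}\quad(1\le k\le\kappa),\qquad B_k:=\{k,\dots,N\}\quad(\kappa<k\le N).
\]
For each $k$, the group $SO(3)$ acts by rotating the vectors $w_l$, $l\in B_k$, simultaneously. Let $\mathcal H_\ell$ be its irreducible representation of dimension $2\ell+1$. The corresponding isotypic component is said to have \emph{angular momentum $\ell$ on $B_k$}.

Given $\Lambda\in[1,\infty)^N$, let $\Pi_k$ be the orthogonal projection onto the angular momenta $\ell\le\Lambda_k$ on $B_k$. It acts on polynomials as well as on $L_2$. It commutes with $P_L$, with the rotations of $B_k$, and with the rotations of vectors outside $B_k$. Any two blocks are nested or disjoint, so the $\Pi_k$ commute with each other. We denote by $\Pc_\kappa(L,\Lambda)$ the space of polynomials of degree at most $L$ that are fixed by all the $\Pi_k$. Our local approximant is
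\[
T_LF:=\Pi_1\cdots\Pi_NP_LF\ \in\ \phi\,\Pc_\kappa(L,\Lambda).
\]

For a unit vector $\omega\in\R^3$, let $\Omega y:=\omega\times y$. We write $\Lc_{k,\omega}$ for differentiation along the rotations $e^{t\Omega}$ of the block $B_k$.

\begin{lemma}\label{tail}
Let $F\in C_c^\infty(\R^D)$ and let $q\ge1$ be an integer. If $\|\Lc_{k,\omega}^qF\|_2\le A(\Lambda_k/3)^q$ for all $\omega$, then $\|F-\Pi_kF\|_2\le2A\sqrt{\Lambda_k}\,3^{-q}$.
\end{lemma}
\begin{proof}
The average of $(\ii\Lc_{k,\omega})^{2q}$ over $\omega$ commutes with the group. By Schur's lemma it acts on $\mathcal H_\ell$ as a scalar. Taking the trace shows that this scalar is $(2\ell+1)^{-1}\sum_{|\mu|\le\ell}\mu^{2q}$, which is at least $\frac23\ell^{2q-1}$. Thus $\frac23\Lambda_k^{2q-1}\|F-\Pi_kF\|_2^2\le A^2(\Lambda_k/3)^{2q}$.
\end{proof}

\begin{lemma}\label{dimension}
We have $\dim\Pc_\kappa(L,\Lambda)\le(L+1)^N\prod_k(\Lambda_k+1)^2$.
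\end{lemma}
\begin{proof}
For $k\le\kappa$, let $U_k$ be the space of polynomials in $w_1,\dots,w_k$, of degree at most $L$ in each vector, that are fixed by $\Pi_1,\dots,\Pi_k$. Let $U_0$ be the constants.

The polynomials of degree at most $L$ in $w_k$ contain each $\mathcal H_\ell$ at most $L+1$ times. By the Clebsch--Gordan rule, $\mathcal H_\mu\otimes\bigoplus_\ell\mathcal H_\ell$ contains a given $\mathcal H_{\mu'}$ exactly $2\min(\mu,\mu')+1\le\dim\mathcal H_\mu$ times. So $U_k$ contains $\mathcal H_{\mu'}$ at most $(L+1)\dim U_{k-1}$ times, and only if $\mu'\le\Lambda_k$. It follows that
\[
\dim U_k\le(L+1)(\Lambda_k+1)^2\dim U_{k-1}.
\]
The same argument applies to $w_N,w_{N-1},\dots,w_{\kappa+1}$, taken in this order. The space $\Pc_\kappa(L,\Lambda)$ lies in the tensor product of the two resulting spaces.
\end{proof}

\subsection{Approximation using pure Gaussians}
Polynomial factors can be produced by taking differences of Gaussians. We must check that this can be done without losing the saving in Lemma \ref{dimension}. We use the first fundamental theorem for $SO(3)$ \cite{Weyl}: an invariant polynomial in several vectors is a linear combination of products of inner products and at most one $3\times3$ determinant.

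\begin{lemma}\label{pure}
Every real element of $\phi\,\Pc_\kappa(L,\Lambda)$ lies in the $H^1$ closure of $\G_n$ for some $n\le CL^N\prod_k\Lambda_k^2$, where $C$ depends only on $N$.
\end{lemma}
\begin{proof}
Let $\zeta=(\zeta_j)$ be the list of all coordinates of the vectors $w_l$ and all inner products $w_l\cdot w_{l'}$. We give $\zeta_j$ the \emph{$k$-weight} $1$ if it is a coordinate of a vector in $B_k$, or an inner product with exactly one factor in $B_k$. Otherwise its $k$-weight is $0$. Weights are extended additively to monomials $\zeta^\alpha$, and ``degree'' always means degree in $w$. A monomial of $k$-weight $\mu$ contains only angular momenta $\ell\le\mu$ on $B_k$.

We first claim that each $f\in\Pc_\kappa(L,\Lambda)$ is a combination of monomials of degree at most $L$ whose $k$-weights are at most $\Lambda_k+3$ for all $k$.

Consider polynomials $f_a$ in the vectors of $B_k$ that transform like an orthonormal basis $Y_a$ of the harmonic polynomials of degree $\ell$. Then $\sum_af_a(w)Y_a(y)$ is invariant, and it has degree $\ell$ in $y$. Applying the fundamental theorem and pairing with $Y_a$, we find that $f_a$ is a combination of terms of the form
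\begin{equation}\label{fft}
(\text{inner products within }B_k)\times(\text{at most }\ell+3\text{ coordinates}).
\end{equation}
If $f_a$ is homogeneous in each vector, the terms can be taken with the same degrees.

Now expand $f$ in coordinate monomials, and apply $\Pi_1,\dots,\Pi_\kappa$ in turn; each of them fixes $f$. Before step $k$, each term is a product of coordinates and of inner products within $B_{k-1}$. The projection $\Pi_k$ acts only on the product of the coordinates that belong to $B_k$, and we rewrite the result by \eqref{fft}. The new terms have $k$-weight at most $\Lambda_k+3$. For $l<k$ the $l$-weight does not increase, since the degree in each vector is preserved and coordinates carry the largest weight possible for that degree. We then do the same with $\Pi_N,\dots,\Pi_{\kappa+1}$, which involve the other vectors only. This proves the claim.

Next, define the \emph{size} of a monomial as its degree divided by $L$, plus the sum over $k$ of its $k$-weight divided by $\Lambda_k$. The monomials in the claim have size at most $K:=4N+1$. Order all monomials by size, breaking ties lexicographically. As in the theory of Gr\"obner bases, call a monomial \emph{standard} if, as a function of $w$, it is not a combination of earlier ones. Standard monomials are linearly independent, their divisors are standard, and each monomial is a combination of standard ones of no larger size.

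Let $\mathcal M$ be the set of exponents of the standard monomials of size at most $K$. These monomials lie in $\Pc_\kappa(KL,K\Lambda)$, so $\#\mathcal M\le CL^N\prod_k\Lambda_k^2$ by Lemma \ref{dimension}. Their span contains $\Pc_\kappa(L,\Lambda)$. For $\alpha\in\mathcal M$, dominated convergence gives
\[
\phi\,\zeta^\alpha=\lim_{t\to0}\ \phi\prod_j\Bigl(\frac{e^{t\zeta_j}-1}{t}\Bigr)^{\alpha_j}\qquad\text{in }H^1.
\]
The right side involves only the functions $\phi\,e^{t\beta\cdot\zeta}$ with $\beta\le\alpha$, hence with $\beta\in\mathcal M$. For small $t$, each of these belongs to $\G_1$.
\end{proof}

\section{Approximation of Bound States}
We now cut a bound state into pieces to which Section 2 applies. Informally, we select the closest pair of particles, record its scale, remove one electron of the pair, and repeat until no electron is left.

\subsection{The Cluster Expansion}
\begin{definition}[Labels]
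A \emph{label} is a sequence $\nu=(i_k,p_k,j_k)_{k=1}^N$ with the following properties. The $i_k$ enumerate the electrons. The $j_k$ are integers with $j_{k+1}\ge j_k-2$. The \emph{parent} $p_k$ of $i_k$ is one of $i_{k+1},\dots,i_N$ or a nucleus, and $R_1$ is the only nucleus allowed when $j_k\ge0$. We put $S_k:=\{i_k,\dots,i_N\}$, and associate with $\nu$ the coordinates
\[
w_k:=2^{-j_k}(x_{i_k}-x_{p_k}),\qquad k=1,\dots,N.
\]
\end{definition}

The linear part of $x\mapsto w$ has the form $B\otimes I_3$, with $B$ triangular up to a permutation. This change of variables therefore preserves $\G_n$.

Fix an integer $m\ge1$. Let $\theta$ be the convolution of the indicator function of $B(0,5/4)\subset\R^3$ with $m$ copies of a standard radial mollifier of radius $1/(4m)$. Then $\theta$ is radial, $0\le\theta\le1$, $\theta(y)=1$ for $|y|\le1$, and $\theta(y)=0$ for $|y|\ge3/2$. Placing each derivative on a different mollifier shows that $|\partial^\alpha\theta|\le(Cm)^{|\alpha|}$ for $|\alpha|\le m$.

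For a nonempty set $S$ of electrons and $j\in\Z$, list in some fixed order the pairs $e=(i,p)$ in which $i\in S$, and $p$ is either an electron of $S$ with $p>i$ or a nucleus. When $j\ge0$, admit only the nucleus $R_1$. Put
\[
\theta_{j,e}:=\theta\bigl(2^{-j}(x_i-x_p)\bigr),\qquad Q_j:=\prod_e(1-\theta_{j,e}),\qquad \chi^S_{j,e}:=Q_{j-1}\,\theta_{j,e}\prod_{e'<e}(1-\theta_{j,e'}).
\]
Where $Q_j\ne0$, each electron of $S$ is at distance at least $\frac342^j$ from the others and from \emph{all} nuclei, because $|R_a|\le1/4$. There $Q_{j-1}=1$. Hence $\sum_e\chi^S_{j,e}=Q_{j-1}-Q_j$, and $\sum_{j,e}\chi^S_{j,e}=1$ where $\rho>0$.

We define $\chi_\nu:=\prod_k\chi^{S_k}_{j_k,(i_k,p_k)}$, a factor being zero if its pair is not listed. On the support of such a product,
\begin{equation}\label{support}
|x_{i_k}-x_{p_k}|\le\tfrac32\,2^{j_k},\qquad |x_i-x_p|\ge\tfrac38\,2^{j_k},
\end{equation}
whenever $i\in S_k$ and $p\ne i$ is in $S_k$ or is a nucleus. These inequalities force $j_{k+1}\ge j_k-2$, so all the nonzero products belong to labels. They also show that each point lies in a bounded number of the supports. We arrive at the expansion
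\[
\psi=\sum_\nu\chi_\nu\psi\qquad\text{where }\rho>0.
\]
Let $F_\nu$ denote $\chi_\nu\psi$ as a function of $w$. It is smooth and supported in $\max_k|w_k|\le3/2$.

\subsection{Angular Cost Distribution}
For a label $\nu$, let $\kappa$ be the largest $k$ with $j_k<0$, or $0$ if there is none. This fixes the blocks $B_k$ of Section 2.2. With $j_0:=j_{N+1}:=0$, the \emph{gaps} of $\nu$ are
\[
\gamma_k:=\min(j_{k+1},0)-j_k\quad(k\le\kappa),\qquad \gamma_k:=j_k-\max(j_{k-1},0)\quad(k>\kappa).
\]
They are integers, and $\gamma_k\ge-2N$ because $j_l\le j_k+2N$ for $l\le k$. The number $\kappa$ and the gaps determine the scales: one recovers $j_\kappa=-\gamma_\kappa$ and $j_{\kappa+1}=\gamma_{\kappa+1}$, and then proceeds outwards.

We fix an integer $\gamma_*\ge2N$ such that
\begin{equation}\label{threshold}
\rho_0\,2^\gamma\ge8N4^Ne^{\gamma/2}\qquad\text{for all }\gamma>\gamma_*.
\end{equation}
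Let $\Nc_L$ be the set of labels with $|j_k|\le L$ for all $k$.

\begin{definition}[Cost Distribution]
The angular budgets and the cost of $\nu\in\Nc_L$ are
\[
\Lambda_k:=\frac{\gamma_*L}{\max(\gamma_*,\gamma_k)},\qquad \cd_\nu:=L^N\prod_{k=1}^N\Lambda_k^2.
\]
The space $\V_L$ is the sum, over $\nu\in\Nc_L$, of the spaces $\phi\,\Pc_\kappa(L,\Lambda)$, each taken in the coordinates $w$ of its own label.
\end{definition}

Since $\gamma_k\le L$, we have $1\le\Lambda_k\le L$. There are boundedly many choices for $\kappa$ and for the $i_k$ and $p_k$. The total cost is therefore
\begin{equation}\label{budget}
\sum_{\nu\in\Nc_L}\cd_\nu\le CL^{3N}\Bigl(\sum_{\gamma\ge-2N}\frac{\gamma_*^2}{\max(\gamma_*,\gamma)^2}\Bigr)^N\le CL^{3N}.
\end{equation}

\subsection{Approximating the Cluster Expansion}
All that we need to know about the bound states is contained in the next lemma. Its proof occupies Section 3.4.

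\begin{lemma}\label{regularity}
There are $\eps>0$ and $K\ge1$ such that the following hold for all $\psi\in\K_\eps$, all integers $m,J\ge1$ and all $\nu\in\Nc_J$.
\begin{itemize}
\item[(a)] $\|\psi\|_{H^2}+\|(1+|x|)\psi\|_{H^1}\le K$.
\item[(b)] $|\partial^\alpha F_\nu|\le K2^{DJ/2}(Km)^{|\alpha|}$ for $|\alpha|\le m$.
\item[(c)] If $\gamma_k>\gamma_*$, then $|\Lc_{k,\omega}^qF_\nu|\le K2^{DJ/2}(Kq/\gamma_k)^q$ for all $q\ge1$ and all $\omega$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{upper}
There are $\eps,c,C>0$ such that, for all large $L$ and $n$, we have $\dim\V_L\le CL^{3N}$ and
\[
\sup_{\psi\in\K_\eps}\dist_{H^1}(\psi,\V_L)\le Ce^{-cL},\qquad \sup_{\psi\in\K_\eps}\dist_{H^1}(\psi,\G_n)\le Ce^{-cn^{1/(3N)}}.
\]
\end{theorem}
\begin{proof}
The dimension bound follows from Lemma \ref{dimension} and \eqref{budget}. Put $m:=\lfloor\lambda/K\rfloor$ and $q:=\lfloor L/(3K)\rfloor$, and let $J\le L$ be chosen below. The approximant is
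\[
s_\psi:=\sum_{\nu\in\Nc_J}T_LF_\nu\ \in\V_L,
\]
where each term is formed with the coordinates and the budgets of its label.

We begin with a single term. By Lemma \ref{regularity}(b), Proposition \ref{hermite} applies with $A=K2^{DJ/2}$. If $\gamma_k\le\gamma_*$, then $\Lambda_k=L$ and $\Pi_kP_L=P_L$. If $\gamma_k>\gamma_*$, then $Kq/\gamma_k\le\Lambda_k/3$, and Lemma \ref{tail} applies by part (c). On the range of $P_L$, the $H^1$ norm is at most $CL$ times the $L_2$ norm, by \eqref{osc}. Thus, in the variable $w$,
\begin{align*}
\|F_\nu-T_LF_\nu\|_{H^1}&\le\|F_\nu-P_LF_\nu\|_{H^1}+CL\sum_{k:\,\gamma_k>\gamma_*}\|F_\nu-\Pi_kF_\nu\|_2\\
&\le C2^{DJ/2}\bigl(Le^{-m}+L^{3/2}3^{-q}\bigr)\le C2^{DJ/2}e^{-c_1L},
\end{align*}
with $c_1>0$ independent of $J$. Returning to the variable $x$ multiplies the norm by at most $C2^{(1+D/2)J}$. With $\chi:=\sum_{\nu\in\Nc_J}\chi_\nu$, we obtain
\begin{equation}\label{main_part}
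\|\chi\psi-s_\psi\|_{H^1}\le CJ^N2^{(D+1)J}e^{-c_1L}.
\end{equation}

It remains to estimate the omitted terms. On $\supp\chi_\nu$, \eqref{support} gives $\frac23\rho(x)\le2^{j_k}\le\frac83|x|$ for all $k$. Hence $|\nabla\chi|\le Cm/\rho$, and $\chi=1$ outside the set
\[
Z:=\{x:\ \rho(x)\le2^{1-J}\ \text{ or }\ |x|\ge2^{J-2}\}.
\]
Let $f:=|\nabla\psi|+|\psi|/\rho$. We claim that $(\rho^{-1/4}+|x|)f$ is bounded in $L_2$. For all terms but $\rho^{-5/4}\psi$, this follows from Lemma \ref{regularity}(a) and Hardy's inequality. For that term, use $H^2(\R^3)\subset L_\infty(\R^3)$ and the local integrability of $|y|^{-5/2}$, in the relative variable of each pair. Consequently,
\[
\|(1-\chi)\psi\|_{H^1}\le Cm\|f\|_{L_2(Z)}\le CL\,2^{-J/4}.
\]
We choose $J:=\lfloor c_2L\rfloor$, with $c_2>0$ so small that \eqref{main_part} decays exponentially. This proves the first estimate.

By Lemma \ref{pure} and \eqref{budget}, $s_\psi$ lies in the closure of $\G_n$ as soon as $n\ge CL^{3N}$. The second estimate follows.
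\end{proof}

The prescribed symmetry is restored by applying $\A$, which does not increase the $H^1$ error. If $E_0$ is the ground state energy, then the form of $H-E_0$ takes the same value on $\A s_\psi$ and on $\A s_\psi-\psi$. So the Rayleigh--Ritz method on $\A\V_L$ computes $E_0$ with error $\mathcal{O}(e^{-2cL})$.

\subsection{On Lemma \ref{regularity}}
Parts (b) and (c) are both instances of one estimate, which concerns the following families of maps.

\begin{definition}
A \emph{distortion} is a family $\Phi_z:\R^3\to\C^3$, holomorphic in $|z|<1$, with $\Phi_0=\mathrm{id}$, that fixes every nucleus, is a bi-Lipschitz homeomorphism of $\R^3$ for real $z$, and satisfies
\begin{equation}\label{distortion}
\bigl|[\Phi_zy-\Phi_zy']^2-|y-y'|^2\bigr|\le\tfrac14|y-y'|^2,\qquad |\Phi_zy|\le2(1+|y|)^2.
\end{equation}
We also require that, off a fixed null set, the Jacobian matrix $\Phi_z'(y)$ exists and is holomorphic in $z$. We put $\Gamma_z:=(\Phi_z')^T\Phi_z'$, and let $\Phi_z$ act on $\R^D$ electron by electron.
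\end{definition}

Note that \eqref{distortion} controls complex squared distances, but allows the displacement itself to be large. This is what will admit large complex rotations.

\begin{proposition}\label{analytic}
There are $\eps,\delta,C>0$ such that every $\psi\in\K_\eps$ satisfies Lemma \ref{regularity}(a) and has the following property. If $\Phi$ is a distortion, $0<r\le\rho(x)/4$, and $\Gamma_z=I$ on the balls $B(x_i,r)$ for all $z$, then
\[
\Bigl|\frac{\mathrm{d}^q}{\mathrm{d}z^q}\psi(\Phi_zx)\Big|_{z=0}\Bigr|\le Cr^{-D/2}\,q!\,\delta^{-q},\qquad q\ge0.
\]
\end{proposition}
\begin{proof}
Let $X:=\A H^1$, with complex scalars. Polynomial multiples of $e^{-|x|^2}$ are dense in $L_2$, so we can choose such functions $g_1,\dots,g_{m_0}$ whose integrals separate the eigenspace of $E_0$. Since $H-E_0:X\to X'$ is a Fredholm operator, the map
\[
\mathsf T_*u:=\Bigl((H-E_0)u,\ \bigl(\textstyle\int ug_b\bigr)_b\Bigr)\in X'\times\C^{m_0}
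\]
is injective with closed range. Let $\mathsf S$ be a bounded left inverse.

Let $H_W\psi=E\psi$, as in the definition of $\K_\eps$, with $\eps\le1$. Define $V_z$ by replacing each distance $|x_p-x_{p'}|$ in $V$ with the principal square root of $[\Phi_zx_p-\Phi_zx_{p'}]^2$. Put $\mathcal J_z(x):=\prod_i\det\Phi_z'(x_i)$, and
\begin{align*}
a_z(u,v)&:=\int\Bigl(\sum_i\nabla_iu\cdot\Gamma_z(x_i)^{-1}\nabla_iv+\bigl(V_z+\sum_iW(\Phi_zx_i)-E\bigr)uv\Bigr)\mathcal J_z\dif x,\\
\mathsf T_zu&:=\Bigl(a_z(u,\cdot),\ \bigl(\textstyle\int u\,(g_b\circ\Phi_z)\,\mathcal J_z\bigr)_b\Bigr).
\end{align*}

We check that these are bounded, uniformly over all distortions. By \eqref{distortion}, $\|\Gamma_z-I\|\le1/2$, which bounds $\Gamma_z^{-1}$ and $\mathcal J_z$. Also $|V_z|\le C/\rho$. Since $\Phi_z0=0$, we have $\mathrm{Re}\,[\Phi_zy]^2\ge\frac34|y|^2$. Together with the growth bound in \eqref{distortion}, this shows that $g_b\circ\Phi_z$ is bounded in $L_2$, and that $|\eta(\Phi_zy)|\le16/3$. In particular, $W(\Phi_zy)$ is defined and bounded by $\eps$. Thus $\mathsf T_z$ is a uniformly bounded holomorphic family of operators, and the Schwarz lemma gives
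\[
\|\mathsf T_z-\mathsf T_*\|\le C(|z|+\eps).
\]

Choose $\eps$ and $\delta$ so small that $\|\mathsf S\mathsf T_z-I\|\le1/2$ for $|z|<\delta$. Then
\[
u_z:=(\mathsf S\mathsf T_z)^{-1}\mathsf S\Bigl(0,\ \bigl(\textstyle\int\psi g_b\bigr)_b\Bigr)
\]
is holomorphic and uniformly bounded in $X$. For real $z$, the function $\psi\circ\Phi_z$ lies in $X$. A change of variables shows that $a_z(\psi\circ\Phi_z,v)=0$ for all $v\in H^1$, and that $\mathsf T_z(\psi\circ\Phi_z)=(0,(\int\psi g_b)_b)$. Hence $u_z=\psi\circ\Phi_z$ for real $z$. By the identity theorem, $a_z(u_z,v)=0$ for all $v\in H^1$ and all $|z|<\delta$.

On $B(x,r)\subset\R^D$ we have $\mathcal J_z=1$, since $\mathcal J_z^2=1$ and $\mathcal J_0=1$. There the equation gives $|\Delta u_z|\le Cr^{-1}|u_z|$. By the interior elliptic estimate, $u_z$ is continuous and bounded by $Cr^{-D/2}$ on $B(x,r/2)$. Then $z\mapsto u_z(x)$ is holomorphic, being a bounded limit of averages over small balls. Cauchy's estimate gives the asserted inequality.

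For (a), the bound on $u_0=\psi$ in $H^1$, the equation and Hardy's inequality bound $\psi$ in $H^2$. The decay follows by the usual argument \cite{CT}. Let $\mu:=\min(|x|,R)$ and $u:=e^{t\mu}\psi\in X$, with $0<t\le1$. Then
\[
a_0(u,v)=a_0(u,v)-a_0(\psi,e^{t\mu}v)=t\int e^{t\mu}\,\nabla\mu\cdot(\psi\nabla v-v\nabla\psi),
\]
and $|\int ug_b|\le C$. So $\|u\|_{H^1}\le C\|\mathsf T_0u\|\le C(t\|u\|_{H^1}+1)$. Fix a small $t$ and let $R\to\infty$.
\end{proof}

In the rest of this section, $\nu\in\Nc_J$, $x\in\supp\chi_\nu$ and $r:=2^{-J}/16$. By \eqref{support}, $r\le\rho(x)/4$. It suffices to prove (b) and (c) at such points $x$.

\begin{proof}[Proof of Lemma \ref{regularity}(b)]
Take an increment $h$ of $w$ with $\max_k|h_k|\le1$. It displaces the particle $p$ by a vector $v_p$, where $v_p=0$ for nuclei and $v_{i_k}=v_{p_k}+2^{j_k}h_k$. We claim that
\begin{equation}\label{lipschitz}
|v_p-v_{p'}|\le5^N|x_p-x_{p'}|\qquad\text{for all particles }p,p'.
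\end{equation}
Let $K_k$ be the best constant for the particles of $S_k$ together with the nuclei, so that $K_{N+1}=0$. If $p'$ is a nucleus or lies in $S_{k+1}$, then \eqref{support} gives $2^{j_k}\le3|x_{i_k}-x_{p'}|$ and $|x_{p_k}-x_{p'}|\le5|x_{i_k}-x_{p'}|$. Hence $K_k\le3+5K_{k+1}$, which proves \eqref{lipschitz}.

Define $v:=v_i$ on $B(x_i,r)$, and $v:=0$ at the nuclei. This function has Lipschitz constant at most $2\cdot5^N$, and by Kirszbraun's theorem it extends to $\R^3$ with the same constant. Then $\Phi_z:=\mathrm{id}+zv/(20\cdot5^N)$ is a distortion, and it is a translation on each $B(x_i,r)$. Proposition \ref{analytic} bounds the $q$th derivative of $\psi$ in the direction $h$ by $C2^{DJ/2}q!\,C^q$. Polarization costs at most the factor $q^q/q!$, so
\[
|\partial_w^\alpha\psi(x)|\le C2^{DJ/2}(C|\alpha|)^{|\alpha|}.
\]

The cutoff $\chi_\nu$ is a product of boundedly many factors $\theta_{j,e}$ or $1-\theta_{j,e}$, with $e=(i,p)$. If $|x_i-x_p|>\frac322^j$, the factor is constant near $x$. Otherwise \eqref{lipschitz} shows that the affine map $w\mapsto2^{-j}(x_i-x_p)$ has a bounded linear part. In both cases the derivatives of the factor are at most $(Cm)^{|\alpha|}$ for $|\alpha|\le m$. Leibniz's rule completes the proof.
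\end{proof}

\begin{proof}[Proof of Lemma \ref{regularity}(c)]
We first describe the clusters that belong to the gap $\gamma_k$. If $k\le\kappa$, the \emph{base points} are the nuclei and the electrons of $S_{k+1}$, and we put
\[
r_0:=4N4^N2^{j_k},\qquad s:=\tfrac12\rho_0\,2^{\min(j_{k+1},0)}.
\]
If $k>\kappa$, the base points are the origin and the electrons of $S_k$, and
\[
r_0:=4N4^N2^{\max(j_{k-1},0)},\qquad s:=\tfrac12\rho_0\,2^{j_k}.
\]
Each electron is assigned to the first base point reached by following parents. In the second case, all the nuclei, and the electrons that lead to them, are assigned to the origin. By \eqref{support}, the base points are at least $2s$ apart, and each particle is within $r_0/2$ of its base point. By \eqref{threshold},
\[
\beta:=\log(s/r_0)\ge\gamma_k/2.
\]
When $k\le\kappa$, a rotation of $B_k$ turns each cluster about its base point. When $k>\kappa$, it turns the base points about the origin and translates their clusters along with them.

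Next we show that $\chi_\nu$ is invariant under these rotations. Consider its factors from step $l$, where $l>k$ in the first case and $l\ge k$ in the second. They involve only distances between base points, and these do not change. (In the second case $j_l-1\ge\gamma_k-2N-1\ge0$, so the only nucleus that occurs is $R_1$.) The remaining factors have scales $2^j\le r_0/4$. A distance within a cluster does not change. A distance between different clusters is at least $2s-r_0\ge r_0$, both before and after the rotation, and then $\theta_{j,e}$ vanishes. So $\chi_\nu$ is constant on the orbit of every point of its support, and $\Lc_{k,\omega}^qF_\nu=\chi_\nu\,\Lc_{k,\omega}^q\psi$.

It remains to realize the rotation by a distortion. Let $\vartheta(t):=\log(s/\max(t,r_0))$ for $0\le t\le s$. On the ball of radius $s$ about each base point $b$, define the spiral
\[
\Psi_zy:=b+\exp\bigl(\tfrac{z}{10}\vartheta(|y-b|)\,\Omega\bigr)(y-b),
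\]
and let $\Psi_zy:=y$ outside these disjoint balls. For $0<t'\le t\le s$ we have $0\le\vartheta(t')-\vartheta(t)\le\log(t/t')$. Since $\|\Omega\|=1$, Bernoulli's inequality gives
\begin{equation}\label{spiral}
t'\,\bigl\|\exp\bigl(\tfrac z{10}(\vartheta(t')-\vartheta(t))\Omega\bigr)-I\bigr\|\le t'\bigl((t/t')^{1/10}-1\bigr)\le\tfrac1{10}(t-t').
\end{equation}

Suppose that $y,y'$ lie in the same ball, at distances $t\ge t'$ from its center. Factoring out the rotation at $y$, we get from \eqref{spiral}
\[
\Psi_zy-\Psi_zy'=O\,(y-y'+e),\qquad O^TO=I,\qquad |e|\le\tfrac1{10}|y-y'|.
\]
For other pairs the same holds with $O=I$. Indeed, \eqref{spiral} with $t=s$ shows that a point of a ball moves by at most one tenth of its distance to the boundary of that ball. The complex orthogonal matrix $O$ may be very large, but it does not affect $[\,\cdot\,]^2$. So $\Psi_z$ satisfies the first inequality in \eqref{distortion}. For real $z$ it is bi-Lipschitz, with inverse $\Psi_{-z}$.

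If $k\le\kappa$, we take $\Phi_z:=\Psi_z$. It fixes the nuclei, and $|\Phi_zy|\le|y|+1$ because $s\le1$.

If $k>\kappa$, we take $\Phi_z:=\exp(\frac z{10}\beta\Omega)\Psi_{-z}$. This is the identity on $B(0,r_0)$, which contains the nuclei. For $|y|<s$, it rotates $y$ through the angle $\frac z{10}(\beta-\vartheta(|y|))$. Since $r_0\ge1$, we have $\beta-\vartheta(|y|)\le\log(1+|y|)$, and so $|\Phi_zy|\le(1+|y|)|y|$. For $|y|\ge s$ we have $|\Phi_zy|\le(s/r_0)(|y|+s)\le2|y|^2$.

In both cases $\Phi$ is a distortion, and $\Gamma_z=I$ on the balls $B(x_i,r)$ because $r\le r_0/2$. Moreover, $\Phi_zx$ is the result of rotating the block $B_k$ through the angle $z\beta/10$. Proposition \ref{analytic} now gives
\[
|\Lc_{k,\omega}^q\psi(x)|\le C2^{DJ/2}\,q!\,\bigl(20/(\delta\gamma_k)\bigr)^q,
\]
which proves (c).
\end{proof}

\section{Lower Bounds for Linear Approximation}
The Kolmogorov widths \cite{Pinkus} of a set $\K$ in a normed space $X$ are
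\[
d_n(\K,X):=\inf_{\dim Y\le n}\ \sup_{\psi\in\K}\ \dist_X(\psi,Y).
\]
To bound them from below, we must find about $L^{3N}$ independent directions in $\K_\eps$, although the potentials supply only about $L^3$. We find them in the $N$th order of perturbation theory, where $N$ waves can act on $N$ different electrons.

\subsection{The Response to Oscillating Potentials}
Let $\psi_1,\dots,\psi_{m_0}$ be a real orthonormal basis of the eigenspace of $E_0$. For complex $W$ in a small ball of $L_\infty(\R^3)$, consider the Riesz projection of $H_W$, acting on $\A L_2$, for a small fixed circle about $E_0$. Let $u(W)$ be the column of the images of the $\psi_b$ under this projection. By standard perturbation theory \cite{Kato}, these images form a basis of its range, and
\[
(H_W-E_0)\,u(W)=\mathsf M(W)\,u(W).
\]
Here $u$ and the matrix $\mathsf M$ are bounded holomorphic functions of $W$, and $\mathsf M(0)=0$.

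Given $W_1,\dots,W_N$ and $S\subset\{1,\dots,N\}$, let $u_S$ be the derivative of $u(\sum_kt_kW_k)$ at $t=0$, taken once in each $t_k$ with $k\in S$. Define $\mathsf M_S$ likewise. If $\|W_k\|_\infty\le1$ for all $k$, then $\|u_S\|_2+|\mathsf M_S|\le C$. Differentiating the equation gives
\begin{equation}\label{recursion}
(H-E_0)u_S=-\sum_{k\in S}\sum_{i=1}^NW_k(x_i)\,u_{S\setminus\{k\}}+\sum_{\emptyset\ne S'\subset S}\mathsf M_{S'}\,u_{S\setminus S'}.
\end{equation}

We apply this to the waves $W_k(y):=\exp(\ii\,\xi_k\cdot\eta(y))$, with frequencies in
\[
\Xi_L:=\bigl\{\xi\in\Z^{D}:\ \xi_k\in(4^kL,0,0)+[0,L]^3\ \text{ for }k=1,\dots,N\bigr\}.
\]
For a map $\sigma$ from a subset of $\{1,\dots,N\}$ to the electrons, put
\[
\Theta_\sigma(x):=\sum_{k\in\mathrm{dom}\,\sigma}\xi_k\cdot\eta(x_{\sigma(k)}),\qquad b_k(x):=|\eta'(x_k)^T\xi_k|^2.
\]
The map $\eta$ is a diffeomorphism of the open unit ball of $\R^3$ onto $B(0,1/2)$. We work in the open set $\mathcal O:=\{x:\ \rho(x)>0,\ \max_i|x_i|<1\}$. On compact subsets of $\mathcal O$, both $b_k$ and $|\nabla\Theta_\sigma|^2$, for nonempty $\sigma$, are comparable to $L^2$. This is because the first coordinates of the $\xi_k$ are all at least $L$, so that they cannot cancel.

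\begin{lemma}\label{wkb}
Let $U$ be open with compact closure in $\mathcal O$, and let $m\ge1$. For each $S$ and each $\xi\in\Xi_L$ there is a representation
\[
u_S=\sum_{\sigma:\ \mathrm{dom}\,\sigma\subset S}e^{\ii\Theta_\sigma}a_{S,\sigma}\qquad\text{on }U,
\]
whose amplitudes are bounded in $C^m(U)$, uniformly in $L$ and $\xi$. For the identity map $\iota$ of $S$ we have, in $C^m(U)$,
\[
a_{S,\iota}=(-1)^{|S|}\,u_\emptyset\prod_{k\in S}b_k^{-1}+\mathcal{O}(L^{-2|S|-1}).
\]
\end{lemma}
\begin{proof}
We use the WKB construction and induction on $|S|$. The case $S=\emptyset$ is clear. Apply the inductive hypothesis on a slightly larger set $U'$, with $3m+6$ in place of $m$. The right side of \eqref{recursion} then has the form $\sum_\sigma e^{\ii\Theta_\sigma}f_\sigma$ with bounded amplitudes, and
\[
f_\iota=-\sum_{k\in S}a_{S\setminus\{k\},\iota}.
\]

For nonempty $\sigma$, write $e^{-\ii\Theta_\sigma}(H-E_0)e^{\ii\Theta_\sigma}=|\nabla\Theta_\sigma|^2+\mathcal R$. The operator $\mathcal R$ has order two, and its coefficients are $\mathcal{O}(L)$ with all their derivatives. Set
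\[
a_{S,\sigma}:=\sum_{l=0}^{m}\bigl(-|\nabla\Theta_\sigma|^{-2}\mathcal R\bigr)^l\,|\nabla\Theta_\sigma|^{-2}f_\sigma.
\]
Then $(|\nabla\Theta_\sigma|^2+\mathcal R)a_{S,\sigma}-f_\sigma$ is $\mathcal{O}(L^{-m-1})$ in $C^{m+1}(U')$. It therefore stays bounded in $C^{m+1}(U')$ after multiplication by $e^{\ii\Theta_\sigma}$.

Define $a_{S,\emptyset}$ as $u_S$ minus the terms just constructed. It is bounded in $L_2(U')$, and $(H-E_0)a_{S,\emptyset}$ is bounded in $C^{m+1}(U')$. Interior regularity bounds it in $C^m(U)$.

Finally, $|\nabla\Theta_\iota|^2=\sum_{k\in S}b_k$, and by induction
\[
f_\iota=(-1)^{|S|}\,u_\emptyset\Bigl(\sum_{k\in S}b_k\Bigr)\prod_{k\in S}b_k^{-1}+\mathcal{O}(L^{-2|S|+1}).
\]
The term $l=0$ gives the stated leading part of $a_{S,\iota}$, and the others are smaller by a factor of order $L$.
\end{proof}

\subsection{The Widths of the Set of Bound States}
We can now show that the spaces of Theorem \ref{upper} have the best possible exponent, even for the weaker norm of $L_2$.

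\begin{theorem}\label{widths}
For every sufficiently small $\eps>0$ there are $c,C>0$ such that, for all large $n$,
\[
\exp\bigl(-Cn^{1/(3N)}\bigr)\le d_n(\K_\eps,L_2)\le d_n(\K_\eps,H^1)\le\exp\bigl(-cn^{1/(3N)}\bigr).
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{upper}. For the lower bound, let $Y\subset L_2$ be a complex subspace of dimension at most $n$, and put $d:=\sup_{\psi\in\K_\eps}\dist_{L_2}(\psi,Y)\le1$. Constants may now depend on $\eps$. For $\xi\in\Xi_L$, let $f_\xi$ be the first component of $u_{\{1,\dots,N\}}$, formed with the waves of Section 4.1.

We first show that $Y$ approximates the $f_\xi$. If $W$ is real and $\|W\|_*\le\eps$, each component of $u(W)$ is a bounded combination of $m_0$ elements of $\K_\eps$. It is thus within $Cd$ of $Y$. Suppose for the moment that the $W_k$ are real, with $\|W_k\|_*\le1$. The mixed difference quotient of $u(\sum_kt_kW_k)$ with step $\tau\le\eps/N$ differs from $u_{\{1,\dots,N\}}$ by $\mathcal{O}(\tau)$. So the components of $u_{\{1,\dots,N\}}$ are within $C(d\tau^{-N}+\tau)$ of $Y$, and optimizing over $\tau$ gives the bound $Cd^{1/(N+1)}$. Now $u_{\{1,\dots,N\}}$ is multilinear in the $W_k$, and the real and imaginary parts of the waves have $\|\cdot\|_*$ norm at most $e^{6|\xi_k|}$. Hence
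\begin{equation}\label{close}
\dist_{L_2}(f_\xi,Y)\le Ce^{CL}d^{1/(N+1)},\qquad \xi\in\Xi_L.
\end{equation}

Next we show that the $f_\xi$ are essentially independent. The function $\psi_1$ is analytic on the connected set $\{\rho>0\}$. So there is a ball $U$, with closure in $\mathcal O$, on which it does not vanish. Fix a nonzero $\chi_0\in C_c^\infty(U)$ with $\chi_0\ge0$, and define $\mathcal T:L_2\to\ell_2(\Xi_L)$ by
\[
(\mathcal Tf)(\xi'):=\int f(x)\,\chi_0(x)\exp\Bigl(-\ii\sum_{i=1}^N\xi_i'\cdot\eta(x_i)\Bigr)\dif x.
\]
In the variables $\eta(x_i)$, these numbers are Fourier coefficients on $[-\pi,\pi]^D$. Bessel's inequality gives $\|\mathcal T\|\le C$.

Apply Lemma \ref{wkb} with $m=4N$. If $\sigma$ is not the identity of $\{1,\dots,N\}$, then $\sigma^{-1}(i)\ne\{i\}$ for some $i$. By the choice of $\Xi_L$,
\[
\Bigl|\sum_{k\in\sigma^{-1}(i)}\xi_k-\xi_i'\Bigr|\ge L\qquad\text{for all }\xi,\xi'\in\Xi_L.
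\]
Integration by parts shows that the term with this $\sigma$ contributes $\mathcal{O}(L^{-4N})$ to each entry of $\mathcal Tf_\xi$, and hence $\mathcal{O}(L^{-5N/2})$ in $\ell_2(\Xi_L)$. The remaining term has an amplitude of order $L^{-2N}$, whose leading part has constant sign on $U$. Therefore the vectors $v_\xi:=L^{2N}\mathcal Tf_\xi$ satisfy, for large $L$,
\[
\|v_\xi\|\le C_0,\qquad |v_\xi(\xi)|\ge c_0,
\]
with positive constants that do not depend on $L$ or $\xi$.

Let $P$ be the orthogonal projection onto $\mathcal TY$, and let $\delta_\xi$ be the standard basis of $\ell_2(\Xi_L)$. Suppose that every $v_\xi$ is within $c_0/2$ of $\mathcal TY$. Then $c_0\le C_0\|P\delta_\xi\|+c_0/2$ for every $\xi$, and so
\[
n\ge\mathrm{trace}\,P=\sum_{\xi\in\Xi_L}\|P\delta_\xi\|^2\ge\Bigl(\frac{c_0}{2C_0}\Bigr)^2(L+1)^{3N}.
\]
This is false if $L=\lceil C_1n^{1/(3N)}\rceil$ with a large constant $C_1$. For that $L$, some $v_\xi$ is farther than $c_0/2$ from $\mathcal TY$, and \eqref{close} gives
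\[
c_0/2\le CL^{2N}e^{CL}d^{1/(N+1)}.
\]
Thus $d\ge\exp(-Cn^{1/(3N)})$, as claimed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCS} M. Bachmayr, H. Chen and R. Schneider, \emph{Error estimates for Hermite and even-tempered Gaussian approximations in quantum chemistry}, Numer. Math. 128 (2014).
\bibitem{Boys} S. F. Boys, \emph{The integral formulae for the variational solution of the molecular many-electron wave equation in terms of Gaussian functions with direct electronic correlation}, Proc. Roy. Soc. London A 258 (1960).
\bibitem{Braess} D. Braess, \emph{Asymptotics for the approximation of wave functions by exponential sums}, J. Approx. Theory 83 (1995).
\bibitem{CDKV} E. Canc\`es, G. Dusson, G. Kemlin and L. Vidal, \emph{On basis set optimisation in quantum chemistry}, arXiv:2207.12190.
\bibitem{CT} J. M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973).
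\bibitem{DR} R. DeVore and A. Ron, \emph{Approximation using scattered shifts of a multivariate function}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{FHHS} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and T. \O. S\o rensen, \emph{Analytic structure of many-body Coulombic wave functions}, Comm. Math. Phys. 289 (2009).
\bibitem{FS} S. Fournais and T. \O. S\o rensen, \emph{Estimates on derivatives of Coulombic wave functions and their electron densities}, arXiv:1803.03495.
\bibitem{GH} M. Griebel and J. Hamaekers, \emph{Sparse configuration interaction for the electronic Schr\"odinger equation revisited: complete basis set limit complexity and quantum-encoding impact}, arXiv:2606.20385.
\bibitem{GB} B. Guo and I. Babu\v ska, \emph{The $h$-$p$ version of the finite element method}, Comput. Mech. 1 (1986).
\bibitem{HR} T. Hangelbroek and A. Ron, \emph{Nonlinear approximation using Gaussian kernels}, J. Funct. Anal. 259 (2010).
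\bibitem{HS} P. Hearnshaw and A. V. Sobolev, \emph{Analyticity of the one-particle density matrix}, arXiv:2006.11785.
\bibitem{Hepp} K. Hepp, \emph{Proof of the Bogoliubov--Parasiuk theorem on renormalization}, Comm. Math. Phys. 2 (1966).
\bibitem{HKK} E. Hiyama, Y. Kino and M. Kamimura, \emph{Gaussian expansion method for few-body systems}, Prog. Part. Nucl. Phys. 51 (2003).
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Hu} W. Hunziker, \emph{Distortion analyticity and molecular resonance curves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986).
\bibitem{JN} T. Jecko and C. No\^us, \emph{On the analyticity of electronic reduced densities for molecules}, arXiv:2104.14181.
\bibitem{John} F. John, \emph{Rotation and strain}, Comm. Pure Appl. Math. 14 (1961).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.
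\bibitem{Kutz} W. Kutzelnigg, \emph{Theory of the expansion of wave functions in a Gaussian basis}, Int. J. Quantum Chem. 51 (1994).
\bibitem{MM} Y. Maday and C. Marcati, \emph{Weighted analyticity of Hartree--Fock eigenfunctions}, arXiv:2010.06923.
\bibitem{Mitroy} J. Mitroy et al., \emph{Theory and application of explicitly correlated Gaussians}, Rev. Mod. Phys. 85 (2013).
\bibitem{Pinkus} A. Pinkus, \emph{$n$-Widths in Approximation Theory}, Springer, 1985.
\bibitem{SY} S. Scholz and H. Yserentant, \emph{On the approximation of electronic wavefunctions by anisotropic Gauss and Gauss--Hermite functions}, Numer. Math. 136 (2017); arXiv:1612.00360.
\bibitem{Shaw} R. A. Shaw, \emph{The completeness properties of Gaussian-type orbitals in quantum chemistry}, Int. J. Quantum Chem. 120 (2020), e26264.
\bibitem{Singer} K. Singer, \emph{The use of Gaussian (exponential quadratic) wave functions in molecular problems. I}, Proc. Roy. Soc. London A 258 (1960).
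\bibitem{Weyl} H. Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.
\bibitem{Ys} H. Yserentant, \emph{Regularity and Approximability of Electronic Wave Functions}, Lecture Notes in Math. 2000, Springer, 2010.
\end{thebibliography}

\end{document}
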